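\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def \G {{\Gamma}}
\def \g {{\gamma}}
\def \a {{\mathfrak{a}}}
\def \b {{\mathfrak{b}}}
\def \f {{\varphi}}
\def \e {{\epsilon}}
\def \R {{\mathbb R}}
\def \H {{\mathbb H}}
\def \Z {{\mathbb Z}}
\def \Q {{\mathbb Q}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\inprod}[2]{\left\langle #1,#2 \right\rangle}

\begin{document}
\title[Small eigenvalues, residual eigenvalues and periods]{A short proof of Risager's criterion for Selberg's eigenvalue conjecture}
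\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Risager proved that Selberg's eigenvalue conjecture is equivalent to the absence of small residual eigenvalues under character perturbations. We give a short proof, which uses no trace formula, asymptotic perturbation theory, Hecke theory or $L$-functions. It also shows that it is enough to consider perturbations coming from cusp forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $\H$ be the upper half-plane and $\Delta=-y^2(\partial_x^2+\partial_y^2)$ its Laplace operator. Eigenvalues in the interval $]0,1/4[$ are called \emph{small}. We always write them as $s(1-s)$ with $1/2<s<1$. The following conjecture goes back to Selberg \cite{Selberg}.

\begin{conjecture}\label{selberg}
If $\G\subseteq\SL(\Z)$ is a congruence group, then $\Delta$ has no small eigenvalue on $L^2(\G\backslash\H)$.
\end{conjecture}

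Risager \cite{Risager} reformulated this in terms of twisted Laplacians. Let $\G=\G_0(q)$, and regard a Dirichlet character $\chi_0$ modulo $q$ as the character $\smat abcd\mapsto\chi_0(d)$ of $\G$. Denote by $M_2^\infty(\G)$ the space of holomorphic modular forms of weight 2 whose constant term at infinity vanishes. It contains the space $S_2(\G)$ of cusp forms. With $e(x)=e^{2\pi ix}$ and any $z_0\in\H$, a form $f\in M_2^\infty(\G)$ gives unitary characters
\begin{equation}\label{character}
 \chi_\e(\g)=\chi_0(\g)\,e\Big(\e\Re\int_{z_0}^{\g z_0}f(z)\,dz\Big),\qquad \e\in\R.
\end{equation}
Let $A(\G,\chi_\e)$ be the selfadjoint Laplacian on square integrable functions satisfying $u(\g z)=\chi_\e(\g)u(z)$. Its \emph{residual} eigenvalues are those which come from poles of Eisenstein series (see Section \ref{basics}).

\begin{conjecture}[Risager]\label{residual}
Given $q$, $\chi_0$, $f\in M_2^\infty(\G_0(q))$ and $0<a\leq b<1/4$, there is an $\e_0>0$ such that $[a,b]$ contains no residual eigenvalue of $A(\G_0(q),\chi_\e)$ for $\abs{\e}\leq\e_0$.
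\end{conjecture}

Our purpose is to give a simple proof of the next theorem. Its first sentence is the main theorem of \cite{Risager}, and the second is a by-product of our method.

\begin{theorem}\label{main}
Conjectures \ref{selberg} and \ref{residual} are equivalent. Moreover, Conjecture \ref{selberg} already follows from the cases of Conjecture \ref{residual} in which $f$ is a cusp form.
\end{theorem}

\begin{remark}
Kim and Sarnak \cite[Appendix 2]{Kim} showed that a small eigenvalue of a congruence group is at least $975/4096$. Booker, Lee and Str\"ombergsson \cite{BLS} verified Conjecture \ref{selberg} for $\G_1(N)$ with $N\leq 880$. No result of this kind is used below.
\end{remark}

\begin{remark}
The overall plan is that of Risager \cite{Risager}, who built on work of Balslev and Venkov \cite{BV}: a small eigenvalue is shown to produce a non-zero Phillips--Sarnak integral. Risager takes for $f$ an Eisenstein series of weight 2. He evaluates the integral as a quotient of $L$-values by means of newform theory, and makes it non-zero by Rohrlich's theorem on twists \cite{Rohrlich}. Such an $f$ can close cusps, so he also needs Kato's asymptotic perturbation theory, and he verifies its stability hypothesis with the Selberg trace formula.

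We neither specify $f$ nor evaluate the integral. We interpret the integral as a period of a closed 1-form, and let Poincar\'e duality supply $f$. This $f$ is a cusp form, so the perturbation is regular. After raising the level, the non-vanishing reduces to the fact that a continuous periodic function with a non-zero Fourier coefficient of index $n\neq0$ is not constant.

The individual tools are well known. The criterion for destroying a cusp form is due to Phillips and Sarnak \cite{PS85,PS94}, and the computation in Section \ref{dissolving} is a form of their argument; see also \cite{PR} for compactly supported perturbations. Integrating Green's form of a Maa\ss{} form from cusp to cusp is a device of Lewis and Zagier \cite[Ch.~II]{LZ}. Compactness arguments like that of Section \ref{limits} are familiar from the study of degenerating surfaces; see \cite{Mondal} and the work of Ji and Wolpert cited there.
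\end{remark}

The proof has three steps. In the first two, $\G$ may be any subgroup of finite index in $\SL(\Z)$ containing $-I$, and $\chi_0$ any unitary character of $\G$. The first step shows that Conjecture \ref{selberg} implies Conjecture \ref{residual}.

\begin{theorem}\label{limit}
Let $\chi_n$ be unitary characters of $\G$ converging pointwise to $\chi_0$. If $\lambda_n$ is an eigenvalue of $A(\G,\chi_n)$ and $\lambda_n\to\lambda\in\,]0,1/4[$, then $\lambda$ is an eigenvalue of $A(\G,\chi_0)$.
\end{theorem}

For the converse we use \emph{Green's form}
\begin{equation*}
 [u,v]=u\,{*d\overline v}-\overline v\,{*du},\qquad\text{where } {*du}=u_x\,dy-u_y\,dx.
\end{equation*}
If $u$ and $v$ are $\chi_0$-automorphic eigenfunctions of $\Delta$ with the same real eigenvalue, this 1-form is closed and $\G$-invariant. Its \emph{periods} on $\G$ are the numbers $\int_z^{\g z}[u,v]$, $\g\in\G$. They do not depend on $z\in\H$.

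\begin{theorem}\label{dissolve}
Let $\f$ be an eigenfunction of $A(\G,\chi_0)$ with small eigenvalue $\lambda=s_0(1-s_0)$. For real $s$ near $s_0$, let $v_s(z)$ be $\chi_0$-automorphic solutions of $\Delta v_s=s(1-s)v_s$, smooth in $(z,s)$, each of polynomial growth at the cusps. Suppose that $[\f,v_{s_0}]$ has a non-zero period on $\G$.

Then there is an $f\in S_2(\G)$ such that, with $\chi_\e$ as in \eqref{character}, $A(\G,\chi_\e)$ has a residual eigenvalue $\lambda(\e)$ for all sufficiently small $\e\neq0$, and $\lambda(\e)\to\lambda$ as $\e\to0$.
\end{theorem}

These two theorems are proved in Section \ref{perturbation}. In Section \ref{arithmetic} we find a non-zero period.

\begin{theorem}\label{period}
Let $\f\neq0$ be a Maa\ss{} cusp form for $\G_0(q)$ with Dirichlet character $\chi_0$ and small eigenvalue $s_0(1-s_0)$. Suppose that the Eisenstein series $E(z,s)$ of $(\G_0(q),\chi_0)$ at infinity is regular at $s_0$. Then for every sufficiently large prime $p$ the form $[\f(z),E(pz,s_0)]$ has a non-zero period on $\G_0(qp)$.
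\end{theorem}

The three steps are combined in Section \ref{conclusion}.

\section{The automorphic Laplacian and Green's form}\label{basics}

We collect the standard facts that we need. References for the spectral theory are \cite{Hejhal,Venkov} and, for the trivial character, \cite{Iwaniec}.

\subsection{Eigenfunctions and Eisenstein series}\label{spectral}
Let $\G\ni-I$ have finite index in $\SL(\Z)$, and let $\chi$ be a unitary character of $\G$. A function on $\H$ is \emph{$\chi$-automorphic} if $u(\g z)=\chi(\g)u(z)$ for all $\g\in\G$. We may assume $\chi(-I)=1$, since otherwise all such functions vanish. For $\chi$-automorphic $u,v$ we put
\begin{equation*}
 \inprod uv=\int_{\G\backslash\H}u\overline v\,d\mu,\qquad d\mu=\frac{dx\,dy}{y^2},
\end{equation*}
whenever the integral converges absolutely. The corresponding Hilbert space is $L^2(\G,\chi)$. The operator $\Delta$ is essentially selfadjoint on the smooth functions with compact support modulo $\G$, and its closure is $A(\G,\chi)$. The domain of $A(\G,\chi)$ contains every smooth $u$ with $u,\Delta u\in L^2(\G,\chi)$. Its spectrum below $1/4$ consists of isolated eigenvalues of finite multiplicity.

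For each cusp $\a$ choose $\sigma_\a\in\SL(\R)$ with $\sigma_\a\infty=\a$ such that $\g_\a=\sigma_\a\smat1101\sigma_\a^{-1}$ and $-I$ generate the stabilizer of $\a$. Write $\chi(\g_\a)=e(\kappa_\a)$ with $0\leq\kappa_\a<1$. The cusp is \emph{open} if $\kappa_\a=0$. An eigenfunction $u$ of $A(\G,\chi)$ with small eigenvalue $s(1-s)$ has the expansion
\begin{equation}\label{fourier}
 u(\sigma_\a z)=\sum_{m\in\Z}c_\a(m)\,W_s(\abs{m+\kappa_\a},y)\,e((m+\kappa_\a)x),
\end{equation}
where
\begin{equation*}
 W_s(0,y)=y^{1-s},\qquad W_s(t,y)=\sqrt y\,K_{s-1/2}(2\pi ty)\quad(t>0).
\end{equation*}
For real $\nu$ and $y>0$ we have $K_\nu(y)>0$ and $(y^\nu K_\nu(y))'=-y^\nu K_{\nu-1}(y)$. Hence
\begin{equation}\label{monotone}
 y^{s-1}W_s(t,y)\text{ is positive and non-increasing in $y$, for every }t\geq0.
\end{equation}
We call $u$ a \emph{cusp form} if the term $y^{1-s}$ is absent at every cusp. In that case each $u(\sigma_\a z)$ decays exponentially as $y\to\infty$, together with its derivatives.

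Each open cusp $\a$ has an Eisenstein series $E_\a(z,s)$, meromorphic in $s$. For $1/2<s<1$ away from its poles, it is smooth in $(z,s)$, is $\chi$-automorphic, solves $\Delta E_\a=s(1-s)E_\a$, and satisfies
\begin{equation}\label{eisenstein}
 E_\a(\sigma_\b z,s)=\delta_{\a\b}\,y^s+O(y^{1-s})\qquad(y\geq1).
\end{equation}
Here $\a$ and $\b$ run through representatives of the cusps. If $s\in\,]1/2,1]$ is a pole of some $E_\a$, then $s(1-s)$ is an eigenvalue of $A(\G,\chi)$, and it is called \emph{residual}. The eigenspace of a small eigenvalue is spanned by cusp forms and residues of Eisenstein series. So \emph{if a small eigenvalue is not residual, all its eigenfunctions are cusp forms}.

\subsection{Local estimates and Green's identity}
We use two consequences of the interior estimates for the elliptic equations $\Delta v=\lambda v$ on $\H$, where $0\leq\lambda\leq1/4$. First, a sequence of solutions (with varying $\lambda$) which is bounded in $L^2$ on every compact set has a subsequence converging locally uniformly with all derivatives. Second,
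\begin{equation}\label{gradient}
 y\abs{v_x(z)}+y\abs{v_y(z)}\ll\sup_{d(z,w)\leq1}\abs{v(w)},
\end{equation}
where $d$ is the hyperbolic distance and the implied constant is absolute.

Green's form satisfies $g^*[u,v]=[u\circ g,v\circ g]$ for $g\in\SL(\R)$, and
\begin{equation*}
 d[u,v]=(\overline v\,\Delta u-u\,\Delta\overline v)\,d\mu.
\end{equation*}
This gives the invariance and closedness stated in the introduction. Now let $u,v$ be smooth and $\chi$-automorphic. Suppose that at the cusps $u$ and its derivatives decay exponentially, and that $v$ has polynomial growth and solves $\Delta v=\lambda v$ with $0\leq\lambda\leq1/4$. By \eqref{gradient}, $[u,v]$ decays exponentially at the cusps, so Stokes' theorem gives
\begin{equation}\label{green}
 \inprod{(\Delta-\lambda)u}{v}=0.
\end{equation}

\subsection{Regular perturbations}
The only perturbation theory we need is Rellich's classical theorem \cite[Ch.~VII, \S\S2--3]{Kato}.

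\begin{theorem}\label{rellich}
Let $A$ be a selfadjoint operator, and let $B,C$ be symmetric operators on its domain with $\norm{Bu}+\norm{Cu}\ll\norm{Au}+\norm u$. Let $\lambda$ be an isolated eigenvalue of $A$ of finite multiplicity $m$. For small real $\e$, the operator $A+\e B+\e^2C$ is selfadjoint on the domain of $A$. It has orthonormal eigenvectors $u_1(\e),\dots,u_m(\e)$ with eigenvalues $\lambda_1(\e),\dots,\lambda_m(\e)$, all continuous in $\e$, such that $\lambda_j(0)=\lambda$.
\end{theorem}

\section{Character perturbation}\label{perturbation}

\subsection{Limits of small eigenvalues}\label{limits}
The point here is that the mass of an eigenfunction with small eigenvalue cannot escape into a cusp, whether the cusp is open or not.

\begin{proof}[Proof of Theorem \ref{limit}]
We may assume that all $\lambda_n=s_n(1-s_n)$ are small, so that $s_n\to s>1/2$. Let $u_n$ be corresponding eigenfunctions of norm 1. Since $\abs{u_n}$ is $\G$-invariant, the $u_n$ are bounded in $L^2$ on every compact subset of $\H$. Passing to a subsequence, we may assume that $u_n\to u$ locally uniformly with all derivatives. Then $u$ is $\chi_0$-automorphic, $\Delta u=\lambda u$, and $\norm u\leq1$ by Fatou's lemma. It remains to show that $u\neq0$.

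By \eqref{fourier}, \eqref{monotone} and Parseval's identity,
\begin{equation*}
 \int_0^1\abs{u_n(\sigma_\a(x+iy))}^2dx\leq y^{2-2s_n}\int_0^1\abs{u_n(\sigma_\a(x+i))}^2dx\qquad(y\geq1).
\end{equation*}
The quotient $\G\backslash\H$ is covered by a compact set $K\subset\H$ and finitely many sets $\sigma_\a\{0\leq x\leq1,\ y\geq1\}$. Integrating against $dy/y^2$ we get
\begin{equation*}
 1\leq\int_K\abs{u_n}^2d\mu+\frac1{2s_n-1}\sum_\a\int_0^1\abs{u_n(\sigma_\a(x+i))}^2dx.
\end{equation*}
If $u$ were zero, the right-hand side would tend to zero.
\end{proof}

\subsection{From periods to residual eigenvalues}\label{dissolving}
Let $X$ be the compact Riemann surface obtained by adding the cusps to $\G\backslash\H$. Let $Y\subset X$ be the complement of the cusps and the elliptic points.

\begin{proof}[Proof of Theorem \ref{dissolve}]
We first choose $f$. A non-zero period can be computed along a path avoiding the elliptic points, so the closed form $[\f,v_{s_0}]$ is not exact on $Y$. By Poincar\'e duality, $H^1(Y)\cong H^1_c(Y)^*$ \cite[\S5]{BT}, there is a smooth closed 1-form $\alpha$ with compact support in $Y$ such that
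\begin{equation}\label{pairing}
 \int_Y\alpha\wedge[\f,v_{s_0}]\neq0.
\end{equation}
Replacing $\alpha$ by its real or imaginary part, we may take it real. The holomorphic differentials on $X$ are the forms $f(z)dz$ with $f\in S_2(\G)$. So the Hodge decomposition on $X$ gives
\begin{equation*}
 \alpha=\Re(f(z)dz)+dh,\qquad f\in S_2(\G),\quad h\in C^\infty(X).
\end{equation*}
We use this $f$ in \eqref{character}.

Pull $\alpha$ back to $\H$ and put $U_\e(z)=e(\e\int_{z_0}^z\alpha)$. Since $\alpha$ and $\Re(f(z)dz)$ have the same periods, multiplication by $U_\e$ is a unitary map from $L^2(\G,\chi_0)$ onto $L^2(\G,\chi_\e)$. Note that $U_\e$ is constant near each cusp. The product rule gives
\begin{gather*}
 U_\e^{-1}\Delta U_\e=\Delta+\e B+\e^2C,\\
 Bu=-4\pi i\,\alpha\cdot du+2\pi i\,(d^*\alpha)u,\qquad Cu=4\pi^2(\alpha\cdot\alpha)u.
\end{gather*}
Here the dot is the bilinear pointwise product of 1-forms in the hyperbolic metric, and $d^*$ is the formal adjoint of $d$. The coefficients of $B$ and $C$ have compact support in $Y$. Integration by parts therefore gives, for \emph{all} smooth $\chi_0$-automorphic $u,v$,
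\begin{equation}\label{symmetric}
 \inprod{Bu}{v}=2\pi i\int_Y\alpha\wedge[u,v]=\inprod{u}{Bv}.
\end{equation}
Thus \eqref{pairing} says that the Phillips--Sarnak integral $\inprod{\f}{Bv_{s_0}}$ is non-zero.

For smooth $u$ with compact support modulo $\G$ we have $\norm{du}^2=\inprod{\Delta u}{u}$, and hence $\norm{Bu}+\norm{Cu}\ll\norm{\Delta u}+\norm u$. So $B$ and $C$ extend to the domain of $A=A(\G,\chi_0)$, and Theorem \ref{rellich} applies. For small $\e$ we have
\begin{equation*}
 U_\e^{-1}A(\G,\chi_\e)U_\e=A+\e B+\e^2C,
\end{equation*}
because both sides are selfadjoint and they agree on a core of the left-hand side.

The vectors $u_j(0)$ of Theorem \ref{rellich} span the $\lambda$-eigenspace of $A$, which contains $\f$. We can therefore fix $j$ with $\inprod{u_j(0)}{Bv_{s_0}}\neq0$. Write $\lambda(\e)=\lambda_j(\e)=s(\e)(1-s(\e))$. As $\e\to0$, the functions $(B+\e C)v_{s(\e)}$ converge uniformly to $Bv_{s_0}$, with supports in a fixed compact set modulo $\G$. Consequently
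\begin{equation}\label{nonzero}
 \inprod{u_j(\e)}{(B+\e C)v_{s(\e)}}\neq0\qquad\text{for all small }\e.
\end{equation}

Take such an $\e\neq0$, and suppose that the eigenvalue $\lambda(\e)$ of $A(\G,\chi_\e)$ is not residual. Then $U_\e u_j(\e)$ is a cusp form, so $u_j(\e)$ and its derivatives decay exponentially at the cusps. By \eqref{green}, the eigenvalue equation and \eqref{symmetric},
\begin{align*}
 0=\inprod{(\Delta-\lambda(\e))u_j(\e)}{v_{s(\e)}}&=-\e\inprod{(B+\e C)u_j(\e)}{v_{s(\e)}}\\
 &=-\e\inprod{u_j(\e)}{(B+\e C)v_{s(\e)}}.
\end{align*}
This contradicts \eqref{nonzero}, so $\lambda(\e)$ is residual.
\end{proof}

\section{Raising the level}\label{arithmetic}

In this section $\G=\G_0(q)$ and $\chi_0$ is an even Dirichlet character modulo $q$. The cusp at infinity is then open, with $\sigma_\infty=I$. We write $E(z,s)$ for its Eisenstein series.

\subsection{Rescaled Eisenstein series}
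The map $z\mapsto pz$ lets us approximate $y^s$ by automorphic functions.

\begin{lemma}\label{rescale}
Let $E$ be regular at $s\in\,]1/2,1[$, and let $p$ be a prime. Then $E(pz,s)$ is $\chi_0$-automorphic for $\G_0(qp)$, solves $\Delta v=s(1-s)v$, and has polynomial growth at the cusps. Moreover $R_p(z)=p^{-s}E(pz,s)-y^s$ satisfies
\begin{equation}\label{error}
 \abs{R_p(z)}+y\abs{\partial_xR_p(z)}\ll p^{1-2s}(y+y^{-1}),
\end{equation}
uniformly in $p$ and $z\in\H$.
\end{lemma}

\begin{proof}
If $\g=\smat abcd\in\G_0(qp)$, then $p\,\g z=\g'(pz)$ with $\g'=\smat a{pb}{c/p}d\in\G_0(q)$. This gives the automorphy. The differential equation holds because $z\mapsto pz$ is an isometry.

Next we claim that
\begin{equation*}
 \abs{E(z,s)-y^s}\ll y^{1-s}+y^{-s}\qquad(z\in\H).
\end{equation*}
For $y\geq1$ this is \eqref{eisenstein}. For $y\leq1$, note that \eqref{eisenstein} at all the cusps gives $\abs{E(z,s)}\ll\max_{g\in\SL(\Z)}(\Im gz)^s$, and that $\Im gz\leq1/y$. Applying the claim at $pz$ we find
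\begin{equation*}
 \abs{R_p(z)}\ll p^{1-2s}y^{1-s}+p^{-2s}y^{-s}\ll p^{1-2s}(y+y^{-1}).
\end{equation*}
Since $\Delta R_p=s(1-s)R_p$, the bound for the derivative follows from \eqref{gradient}. Finally, $E(pz,s)\ll_p y+y^{-1}$ on all of $\H$, which implies polynomial growth at every cusp.
\end{proof}

\subsection{A non-zero period}
Let $\f$ be as in Theorem \ref{period}, and write $s=s_0$. For $r\in\R$ define
\begin{equation*}
 P(r)=-\int_r^{r+i\infty}[\f,y^s]=\int_0^\infty\f_x(r+iy)\,y^s\,dy.
\end{equation*}

\begin{lemma}\label{nonconstant}
There is a reduced fraction $r=b/d$ with $(d,q)=1$ and $P(r)\neq P(0)$.
\end{lemma}

\begin{proof}
Since $\f$ is bounded, \eqref{gradient} shows that the integrand is $O(y^{s-1})$. It also decays exponentially as $y\to\infty$. Both bounds are uniform in $r$, so $P$ is a continuous function of period 1. By Fubini's theorem and \eqref{fourier}, for $m\neq0$,
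\begin{equation*}
 \int_0^1P(r)e(-mr)\,dr=2\pi im\,c_\infty(m)\int_0^\infty W_s(\abs m,y)\,y^s\,dy,
\end{equation*}
where $c_\infty(m)$ are the Fourier coefficients of $\f$. The last integrand is positive. As $\f$ is a non-zero cusp form, $c_\infty(m)\neq0$ for some $m\neq0$. Hence $P$ is not constant. The fractions with denominator prime to $q$ are dense in $\R$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
By Lemma \ref{rescale} and \eqref{gradient}, the form
\begin{equation*}
 \omega_p=p^{-s}[\f(z),E(pz,s)]=[\f,y^s]+[\f,R_p]
\end{equation*}
is closed, $\G_0(qp)$-invariant, and exponentially decaying at every cusp. Let $F_p$ be a primitive of $\omega_p$ on $\H$. By the exponential decay, $F_p$ has a limit $F_p(r)$ at each $r\in\Q\cup\{\infty\}$, the same along all geodesics ending at $r$.

Fix $r\in\Q$. Both ends of the vertical line over $r$ are cusps, so $\f(r+iy)$ and $\f_x(r+iy)$ decay exponentially in $y+y^{-1}$. Integrating $\omega_p$ along this line and using \eqref{error}, we obtain
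\begin{equation}\label{primitive}
 F_p(\infty)-F_p(r)=-P(r)+O_r(p^{1-2s}).
\end{equation}

Now let $r=b/d$ be as in Lemma \ref{nonconstant}, and let $p\nmid d$. Then $(d,bqp)=1$, so there is a matrix $\g=\smat abcd\in\G_0(qp)$. It maps $0$ to $r$. The period $\int_z^{\g z}\omega_p=F_p(\g z)-F_p(z)$ is independent of $z$. Letting $z\to0$ along the imaginary axis and applying \eqref{primitive} at $r$ and at $0$, we get
\begin{equation*}
 \int_z^{\g z}\omega_p=F_p(r)-F_p(0)=P(r)-P(0)+O_r(p^{1-2s}).
\end{equation*}
Since $s>1/2$ and $P(r)\neq P(0)$, this is non-zero for all large $p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

Suppose first that Conjecture \ref{residual} fails for some $q,\chi_0,f,a,b$. Then there are $\e_n\to0$ and eigenvalues $\lambda_n\in[a,b]$ of $A(\G_0(q),\chi_{\e_n})$. A subsequence converges to some $\lambda\in[a,b]$. By Theorem \ref{limit}, $\lambda$ is an eigenvalue of $A(\G_0(q),\chi_0)$. Its eigenfunctions are invariant under the congruence group $\G_1(q)$, so Conjecture \ref{selberg} fails.

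Conversely, assume Conjecture \ref{residual} whenever $f$ is a cusp form. Suppose that a group containing $\G(N)$ has a square integrable eigenfunction $u$ with small eigenvalue $\lambda=s_0(1-s_0)$. Then $u(Nz)$ is such an eigenfunction for $\G_1(q)$, where $q=N^2$. The finite abelian group $\G_0(q)/\G_1(q)\cong(\Z/q\Z)^\times$ acts on the $\lambda$-eigenspace of $\G_1(q)$, and so has a common eigenvector $\f\neq0$. This $\f$ is an eigenfunction of $A(\G_0(q),\chi_0)$ for some Dirichlet character $\chi_0$ modulo $q$.

By our assumption with $f=0$, the eigenvalue $\lambda$ is not residual. Hence $\f$ is a cusp form and $E(z,s)$ is regular near $s_0$. By Theorem \ref{period} there is a prime $p$ such that $[\f(z),E(pz,s_0)]$ has a non-zero period on $\G_0(qp)$. The restriction of $\chi_0$ to $\G_0(qp)$ is given by the induced Dirichlet character modulo $qp$. By Lemma \ref{rescale} we may apply Theorem \ref{dissolve} to this group and character, with $v_s(z)=E(pz,s)$.

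We obtain $f\in S_2(\G_0(qp))$ and residual eigenvalues of $A(\G_0(qp),\chi_\e)$ tending to $\lambda$ as $\e\to0$. For any $0<a<\lambda<b<1/4$ this contradicts our assumption. So Conjecture \ref{selberg} holds, and both assertions of Theorem \ref{main} are proved. \qed

\end{document}
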